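# A Short Proof of Greedy Water-Filling for Energy-Efficient Time Division Multiple-Access over Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Wang and Giannakis that greedy water-filling minimizes weighted power in time division multi-access (TDMA) fading channels under individual average rate constraints. We give a short proof that includes the existence of the water levels and of an optimal policy. Among the levels at which no user exceeds its target, we take those with the largest sum, and observe that no user can then fall short. Convexification, duality theorems and Karush-Kuhn-Tucker (KKT) conditions are not needed. The one-dimensional version of the argument yields water-filling over convex envelopes under a weighted sum-rate constraint. Both proofs cover capacity-achieving codebooks as well as finitely many adaptive modulation and coding (AMC) modes, and a limiting step removes the assumption of continuous fading.

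## I. Introduction

A battery operated terminal saves energy by sending quickly when its channel is good and waiting when it is poor. When terminals share a fading channel, a scheduler must also decide whose turn it is. The largest rates attainable with given average powers were found by Tse and Hanly [3] for multi-access channels, and by Li and Goldsmith [4] for broadcast channels. Wang and Giannakis [1] asked for the smallest powers that sustain given rates in TDMA. Their solution of the general problem, with one rate constraint per user, is [1, Theorem 4]: each user has its own water level, and each block goes to the user with the best level-adjusted channel. Under a weighted sum-rate constraint, they obtain water-filling over convex envelopes [1, Theorems 1–3]. The journal version [2] describes both solutions as greedy water-filling.

It is easy to check that a greedy policy is optimal *if* it meets the constraints with equality. The substance of the theorem is that such a policy exists. In [1, Appendix E], existence is inferred from feasibility and convexity of the power region, and the form of the policy is derived from KKT conditions and a perturbation argument. Marques, Giannakis and Ramos [5] treat finitely many channel states by changing variables to obtain a convex program, and then invoking KKT conditions and a zero duality gap. With continuous fading, this route is infinite-dimensional, and the existence of a minimizer requires an argument of its own.

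In this paper, we obtain the levels and the policy together from one observation: *raising the level of one user cannot help any other user.* Consider the levels at which nobody exceeds its target, and maximize their sum. A user who fell short could have its level raised slightly without pushing anybody over target. Hence nobody falls short. For fading with a density, which is the setting of [1], the entire proof is Appendices A and C1. It uses only Fubini's theorem, dominated convergence, and the fact that a continuous function attains its maximum on a compact set.

The ingredients have precedents. Lemma 1 is Everett's sufficiency argument [6], together with the usual bound on multipliers from a strictly feasible point. Taking a maximal subsolution is Perron's method, which is familiar in semi-discrete transport [7], [8] and in markets with gross substitutes [9]. The monotonicity itself appears in [1, Appendix F], following [3], where it serves to compute levels already taken to exist. Smoothing of ties is used in [5]. Our contribution is to make this monotonicity prove the allocation theorem itself.

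After setting up a common notation (Section II), we treat the weighted sum-rate constraint (Section III) and then, independently, the individual constraints (Section IV), where the main result is Theorem 2. Section V covers frequency-selective channels.

## II. Modeling Preliminaries

We adopt the block-fading model of [1], with unit bandwidth and noise power. The gains $\mathbf h=[h_1,\ldots,h_K]^T>\mathbf 0$ of the $K$ users have joint distribution $F$ and are known to the scheduler. They need not be independent. Power weights $\mu_k$, rate weights $w_k$ and rate targets are positive. Two kinds of transmitters are considered.

- *Infinite-codebooks.* User $k$ can send at any rate $r\ge0$ with power $(2^r-1)/h_k$. We assume $E[\log(1+h_k)]<\infty$, since otherwise arbitrarily small power buys any rate.
- *Finite AMC modes.* User $k$ can send at rate $\rho_{k,l}$ with power $p_{k,l}/h_k$, for $l=1,\ldots,M_k$. Both $\rho_{k,l}$ and $p_{k,l}$ are positive and strictly increasing in $l$. The user may time-share its modes.

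The constraint is either that the weighted sum of the average rates be at least $\bar R$, or that the average rate of each user $k$ be at least $\bar R_k$. To handle the four resulting problems at once, we call each way of using the channel an *option* $m$. It delivers a reward $x\in X_m$ at cost $c_m(x)$ per unit time.

| Problem | Options | $X_m$ | $c_m(x)$ |
|---|---|---|---|
| Sum, infinite-codebooks | $k$ | $[0,\infty)$ | $\mu_k(2^{x/w_k}-1)/h_k$ |
| Sum, AMC | $(k,l)$ | $\{w_k\rho_{k,l}\}$ | $\mu_kp_{k,l}/h_k$ |
| Individual, infinite-codebooks | $k$ | $[0,\infty)$ | $\mu_k(2^{x}-1)/h_k$ |
| Individual, AMC | $(k,l)$ | $\{\rho_{k,l}\}$ | $\mu_kp_{k,l}/h_k$ |

We add an idle option $m=0$ with zero reward and cost. Let $\mathcal O_j$ be the set of options that count towards constraint $j$. It contains all non-idle options in the sum problems, and those of user $j$ in the individual problems.

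A policy $\pi$ assigns measurable time fractions $\tau_m(\mathbf h)\ge0$, summing to one, and rewards $y_m(\mathbf h)\in X_m$. With

$$C(\pi):=E\Big[\sum_m\tau_mc_m(y_m)\Big],\qquad R_j(\pi):=E\Big[\sum_{m\in\mathcal O_j}\tau_my_m\Big],$$

each problem reads

$$\min_\pi\;C(\pi),\qquad\text{subject to}\quad\mathbf R(\pi)\ge\bar{\mathbf R}.\tag{1}$$

With infinite-codebooks, the targets are unrestricted. With AMC modes, we assume

$$\bar R<\max_kw_k\rho_{k,M_k}\quad\text{or}\quad\sum_k\bar R_k/\rho_{k,M_k}<1,\tag{2}$$

for the sum and individual problems, respectively. The weak forms of these inequalities are necessary for feasibility, and the boundary cases are discussed in Sections III-B and IV-B.

In every case, some constant time fractions and constant rates strictly exceed the targets. They still do so if we idle whenever $\min_kh_k<\delta$, for small $\delta>0$. This gives a reference policy $\pi^0$ with

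$$C^0:=C(\pi^0)<\infty,\qquad\mathbf R^0:=\mathbf R(\pi^0)>\bar{\mathbf R}.\tag{3}$$

Now give each constraint a level $\lambda_j\ge0$. Write $\lambda_{(m)}:=\lambda_j$ for $m\in\mathcal O_j$, and $\lambda_{(0)}:=0$. In each state, define the *scores*

$$s_m(\boldsymbol\lambda):=\max_{x\in X_m}\big[\lambda_{(m)}x-c_m(x)\big],\qquad s(\boldsymbol\lambda):=\max_ms_m(\boldsymbol\lambda).$$

The first maximum is attained at a unique point $x_m(\boldsymbol\lambda)$. This is a constant for an AMC mode, while for infinite-codebooks

$$x_k(\boldsymbol\lambda)=w_k\Big[\log\frac{\lambda_{(k)}w_kh_k}{\mu_k\ln2}\Big]_+,\tag{4}$$

with $w_k=1$ in the individual problem. Thus $x_m$ and $s_m$ depend on $\boldsymbol\lambda$ only through $\lambda_{(m)}$, and are continuous and non-decreasing in it. Each $x_m(\boldsymbol\lambda)$ is integrable. So is $s(\boldsymbol\lambda)$, because $0\le s\le\sum_m\lambda_{(m)}x_m$.

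**Definition 1.** *Option $m$ is a winner at $\boldsymbol\lambda$ if $s_m(\boldsymbol\lambda)=s(\boldsymbol\lambda)$. A policy is $\boldsymbol\lambda$-greedy if, almost surely, every option with $\tau_m>0$ is a winner and has $y_m=x_m(\boldsymbol\lambda)$.*

With infinite-codebooks, a greedy policy idles only when all the rewards (4) vanish. The idle time can then be given to any user at rate zero, as in [1].

**Lemma 1.** *Let $\boldsymbol\lambda\ge\mathbf 0$, and let $\pi$ be $\boldsymbol\lambda$-greedy.*

1. *If $\lambda_j=0$, then $R_j(\pi)=0$.*
2. *If $\mathbf R(\pi)\le\bar{\mathbf R}$, then $\boldsymbol\lambda^T(\mathbf R^0-\bar{\mathbf R})\le C^0$.*
3. *If $\mathbf R(\pi)=\bar{\mathbf R}$, then $\boldsymbol\lambda>\mathbf 0$, and the solutions of (1) are exactly the $\boldsymbol\lambda$-greedy policies that meet all constraints with equality.*

*Proof:* See Appendix A1. □

**Lemma 2.** *If $F$ has a density, then for every $\boldsymbol\lambda\ge\mathbf 0$ and $m\ne m'$,*

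$$\Pr\{x_m(\boldsymbol\lambda)>0,\;s_m(\boldsymbol\lambda)=s_{m'}(\boldsymbol\lambda)\}=0.\tag{5}$$

*Proof:* See Appendix A2. □

*Notation:* Vector inequalities hold element-wise, $E$ denotes expectation over the state, $\mathbf I_{\{\cdot\}}$ is an indicator, $[x]_+:=\max(x,0)$, and $\log$ has base 2 with $\log0=-\infty$.

## III. Weighted Sum Average Rate Constraint

With a single constraint there is a single level.

**Theorem 1.** *For any $F$, there exist $\lambda^*>0$ and a constant $\tau_0^*\in[0,1]$ such that the following $\lambda^*$-greedy policy has reward $\bar R$ and is optimal. In each block, give the fraction $\tau_0^*$ to a winner of largest reward, and the remainder to a winner of smallest reward. If $F$ has a density, then almost surely at most one user transmits.*

*Proof:* See Appendix B. □

### A. Full CSI and Infinite-Codebooks

Fix $\mathbf h$ and let $f_k(x):=\mu_k(2^{x/w_k}-1)/h_k$. Let $J(R)$ be the infimum of $\sum_k\tau_kf_k(y_k)$ over time fractions and rewards with $\sum_k\tau_ky_k=R$. The convex envelope of a function is the supremum of its affine minorants. We recover [1, Theorem 2] and the associated water-filling rule.

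**Corollary 1.** *The function $J$ is the convex envelope of $\min_kf_k$ on $[0,\infty)$, and each of its values is attained with at most two users. In each state, the total reward $R^*(\mathbf h)$ of the policy in Theorem 1 minimizes $J(R)-\lambda^*R$.*

*Proof:* By averaging, every affine minorant of $\min_kf_k$ lies below $J$. The lines $\ell_\lambda(x):=\lambda x-s(\lambda)$ are such minorants, and a $\lambda$-greedy allocation with total reward $R$ costs exactly $\ell_\lambda(R)$. For $R>0$, Theorem 1 applied to the constant channel $\mathbf h$ supplies such an allocation with at most two users. Hence $J(R)=\ell_\lambda(R)$ for some $\lambda$. Also $J(0)=0=\ell_0(0)$. This proves the first claim. For the second, $J\ge\ell_{\lambda^*}$ everywhere, with equality at $R^*(\mathbf h)$. □

The two-user rule of [1, Theorem 1] can be read off directly. Let $w_1<w_2$ and $t_k:=\mu_k\ln2/(w_kh_k)$. Then $x_k(\lambda)=w_k[\log(\lambda/t_k)]_+$ and $s_k(\lambda)=\int_0^\lambda x_k(u)\,du$.

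- If $t_1\ge t_2$, then $x_2\ge x_1$ at every level, so user 2 is a winner.
- If $t_1<t_2$, put $\xi:=(t_2^{w_2}/t_1^{w_1})^{1/(w_2-w_1)}>t_2$. Since $x_1\ge x_2$ on $[0,\xi]$, user 1 is a winner when $\lambda^*\le\xi$. When $\lambda^*>\xi$, both rewards are positive and the sign of $s_2(\lambda^*)-s_1(\lambda^*)$ decides. This difference is the function $g(\lambda^*,\mathbf h)$ of [1].

### B. Finite AMC Modes

Consider the origin and the points $(w_k\rho_{k,l},\,\mu_kp_{k,l}/h_k)$. The winners are the points at which a line of slope $\lambda^*$ supports this set from below. If $\lambda^*$ is smaller than the first slope of the lower convex hull, all users defer. If it equals the slope of an edge, the two ends of that edge share the block. Otherwise, a single vertex takes the block. These are the three cases of [1, Theorem 3].

If $\bar R=\max_kw_k\rho_{k,M_k}$, a feasible policy can use only modes of maximal reward. Choosing the cheapest of them in each state is optimal, and this is the same rule with $\lambda^*=\infty$.

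## IV. Average Individual-Rate Constraints

We now turn to the main result, in which each user has its own level.

**Theorem 2.** *For any $F$, with infinite-codebooks or with AMC modes, there exist $\boldsymbol\lambda^*>\mathbf 0$ and a $\boldsymbol\lambda^*$-greedy policy whose average rates equal $\bar R_1,\ldots,\bar R_K$. The policies with these two properties are exactly the optimal ones. If $F$ has a density, every $\boldsymbol\lambda^*$-greedy policy is optimal.*

*Proof:* See Appendix C. □

### A. Infinite-Codebooks

Written out, Theorem 2 is [1, Theorem 4]. The uniqueness statement [1, Lemma 3] comes with it.

**Corollary 2.** *For any $\boldsymbol\mu>\mathbf 0$, there exist $\boldsymbol\lambda^*>\mathbf 0$ and an optimal policy with $E[\tau_k^*r_k^*]=\bar R_k$ for all $k$, which in each state minimizes $\sum_k\tau_kf_k(r_k)$ subject to $\sum_k\tau_k=1$, where now*

$$f_k(r):=\frac{\mu_k}{h_k}(2^r-1)-\lambda_k^*r.$$

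*Specifically, let $r_{k,\min}:=\big[\log\lambda_k^*-\log\frac{\mu_k\ln2}{h_k}\big]_+$.*

1. *If a single user $i$ minimizes $f_k(r_{k,\min})$, it takes the whole block at rate $r_{i,\min}$.*
2. *If several users do, they share the block, each at its own rate $r_{k,\min}$. Any sharing that meets the constraints with equality is optimal.*

*The vector $\boldsymbol\lambda^*$ is unique. If $F$ has a density, the sharing is arbitrary and the optimal vector of average powers is unique.*

*Proof:* Since $r_{k,\min}=x_k(\boldsymbol\lambda^*)$ and $f_k(r_{k,\min})=-s_k(\boldsymbol\lambda^*)$, the description restates Theorem 2. If $\boldsymbol\lambda'$ also works, then by Lemma 1 the same optimal policy is greedy for both vectors. User $k$ sends at a positive rate with positive probability, and on that event (4) forces $\lambda_k'=\lambda_k^*$. With a density, (5) shows that all $\boldsymbol\lambda^*$-greedy policies make the same transmissions almost surely. □

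With a density, all $\boldsymbol\lambda$-greedy policies have the same rate vector, which we denote by $\mathbf R(\boldsymbol\lambda)$. The levels can then be computed as in [1, Algorithm 4].

**Algorithm 1.** Start from any $\boldsymbol\lambda(0)\ge\mathbf 0$. For each $k$, let $\lambda_k(l+1)$ be the level at which $R_k=\bar R_k$ when the other levels are held at their values in $\boldsymbol\lambda(l)$.

**Theorem 3** (cf. [1, Theorem 5]). *If $F$ has a density, Algorithm 1 is well defined and $\boldsymbol\lambda(l)\to\boldsymbol\lambda^*$. The corresponding rates and powers converge to the optimal ones.*

*Proof:* See Appendix D. □

### B. Finite AMC Modes

Set $\rho_{k,0}=p_{k,0}=0$. Theorem 2 gives the block to the users with the smallest value of

$$\varphi_k(\mathbf h):=\min_{0\le l\le M_k}\big[\mu_kp_{k,l}/h_k-\lambda_k^*\rho_{k,l}\big],$$

in modes that attain this minimum. Suppose, as in [1], that the slopes $\gamma_{k,l}:=(p_{k,l}-p_{k,l-1})/(\rho_{k,l}-\rho_{k,l-1})$ are non-decreasing in $l$. The increments of the bracket have the sign of $\mu_k\gamma_{k,l}/h_k-\lambda_k^*$. The minimum is therefore attained at the largest $l$ with $\mu_k\gamma_{k,l}/h_k\le\lambda_k^*$, or at $l=0$ if there is none. This is the policy of [1, Theorem 6]. Without a density, a user may also have to time-share tied modes.

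Two comments are in order. For both, take one user and one mode with $\rho=p=\mu=1$, so that a greedy policy sends when $h>1/\lambda$ and idles when $h<1/\lambda$.

1. Strictness in (2) cannot be dropped. If $h$ has density $2h$ on $(0,1)$, the target $1$ is feasible at finite cost, but no finite level attains it. Whenever suitable levels do exist, part 3 of Lemma 1 proves optimality without using (2).
2. The uniqueness of the levels, asserted at the end of [1, Theorem 6], needs a further hypothesis. If the density puts mass $1/2$ on each of $[1,2]$ and $[3,4]$, every $\lambda\in[1/3,1/2]$ attains the target $1/2$. We claim uniqueness, and convergence of Algorithm 1, only for infinite-codebooks.

## V. Frequency Selective Channels

Let the gains depend on a frequency $f$ in a finite band and on a fading state $\boldsymbol\omega$. Take $f$ uniformly distributed, and divide rates and powers by the bandwidth. The problem becomes (1) with state $(f,\boldsymbol\omega)$. Theorems 1 and 2 apply to the induced distribution of the gains, since they allow any $F$. The inequality behind Lemma 1 holds state by state, so policies that depend on $(f,\boldsymbol\omega)$ itself can do no better.

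## VI. Concluding Remarks

The optimal TDMA policies of Wang and Giannakis follow from a pointwise inequality and the choice of maximal water levels. The inequality shows that greedy policies are optimal and that the relevant levels are bounded. Maximality shows that the targets are met. Convex envelopes appear as a consequence, and they need not be computed in order to schedule.

## Appendices

### A. Proof of Lemmas 1 and 2

*A1. Proof of Lemma 1:* If $\lambda_j=0$, an option in $\mathcal O_j$ with positive reward has a negative score and loses to idling. This proves part 1.

By the definition of $s$, any policy $\pi'$ satisfies in every state

$$\sum_m\tau_m'\big[\lambda_{(m)}y_m'-c_m(y_m')\big]\le s(\boldsymbol\lambda),$$

with equality exactly when it acts greedily in that state. For $\pi$, equality holds and the rewards are integrable, so $C(\pi)<\infty$. Averaging and subtracting, we find for every $\pi'$ of finite cost

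$$C(\pi')-C(\pi)\ge\boldsymbol\lambda^T\big[\mathbf R(\pi')-\mathbf R(\pi)\big],\tag{6}$$

with equality if and only if $\pi'$ is $\boldsymbol\lambda$-greedy.

Part 2 follows by taking $\pi'=\pi^0$ and using $C(\pi)\ge0$. In part 3, we have $\boldsymbol\lambda>\mathbf 0$ by part 1. The right side of (6) is then nonnegative for feasible $\pi'$, and vanishes only when $\mathbf R(\pi')=\bar{\mathbf R}$. This gives the claim. □

*A2. Proof of Lemma 2:* The case $m=0$ is trivial. Let $m$ belong to user $k$, and fix all gains except $h_k$.

If $m'$ does not belong to user $k$, then $s_{m'}$ is constant. On the set where $x_m>0$, the score $s_m$ is strictly increasing in $h_k$, because the cost of a fixed positive reward is strictly decreasing in $h_k$. If $m'$ is another mode of user $k$, then $s_m-s_{m'}=a+b/h_k$ with $b\ne0$.

In either case, at most one value of $h_k$ belongs to the event in (5). Fubini's theorem completes the proof. □

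### B. Proof of Theorem 1

Let $x^-(\lambda)$ and $x^+(\lambda)$ be the smallest and largest rewards among the winners. Always serving a winner of smallest reward is a greedy policy. By parts 1 and 2 of Lemma 1, the set

$$\Lambda:=\{\lambda\ge0:E[x^-(\lambda)]\le\bar R\}$$

contains $0$ and is bounded. Let $\lambda^*:=\sup\Lambda$.

The scores are continuous and finite in number. Hence, in each state, a winner at a level close enough to $\lambda^*$ is also a winner at $\lambda^*$, so that

$$x^-(\lambda^*)\le\liminf_{\lambda\to\lambda^*}x^-(\lambda)\le\limsup_{\lambda\to\lambda^*}x^-(\lambda)\le x^+(\lambda^*).$$

Near $\lambda^*$, these functions are dominated by $\sum_mx_m(\lambda^*+1)$. Apply Fatou's lemma along a sequence in $\Lambda$ tending to $\lambda^*$, and its reverse form along a sequence decreasing strictly to $\lambda^*$. This gives

$$E[x^-(\lambda^*)]\le\bar R\le E[x^+(\lambda^*)].$$

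Choose $\tau_0^*$ so that $\tau_0^*E[x^+(\lambda^*)]+(1-\tau_0^*)E[x^-(\lambda^*)]=\bar R$, and apply part 3 of Lemma 1. The last assertion follows from (5). □

### C. Proof of Theorem 2

By part 3 of Lemma 1, it suffices to find a greedy policy with rate vector $\bar{\mathbf R}$.

*C1. Fading with a density:* By (5), a winner with positive reward is almost surely the only winner. Thus every $\boldsymbol\lambda$-greedy policy has the rates

$$R_k(\boldsymbol\lambda)=\sum_{m\in\mathcal O_k}E\big[x_m(\boldsymbol\lambda)\,\mathbf I_{\{s_m(\boldsymbol\lambda)>s_{m'}(\boldsymbol\lambda)\ \forall m'\ne m\}}\big].\tag{7}$$

These functions have two properties.

i) *$R_k$ is continuous.* Fix $\boldsymbol\lambda$. By (5), in almost every state either $x_m(\boldsymbol\lambda)=0$ or the indicator is constant near $\boldsymbol\lambda$. In both cases the integrand is continuous at $\boldsymbol\lambda$. It is locally dominated by $x_m(\boldsymbol\lambda+\mathbf 1)$.

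ii) *$R_k$ is non-increasing in $\lambda_i$ for $i\ne k$.* Raising $\lambda_i$ leaves the rewards and scores of user $k$ unchanged, and cannot lower any competing score.

The set $\Lambda:=\{\boldsymbol\lambda\ge\mathbf 0:\mathbf R(\boldsymbol\lambda)\le\bar{\mathbf R}\}$ contains $\mathbf 0$ and is bounded, by parts 1 and 2 of Lemma 1. It is closed by i). Let $\boldsymbol\lambda^*$ maximize $\sum_k\lambda_k$ over $\Lambda$.

Suppose $R_k(\boldsymbol\lambda^*)<\bar R_k$, and raise $\lambda_k^*$ slightly. By i), user $k$ stays below its target. By ii), no other rate increases. The new vector lies in $\Lambda$ and has a larger sum, which is impossible. Hence $\mathbf R(\boldsymbol\lambda^*)=\bar{\mathbf R}$. □

*C2. Arbitrary fading:* This step is needed only when $F$ has no density. We use the sequential Banach–Alaoglu theorem [10, Ch. 3] in the following form: a uniformly bounded sequence of measurable functions $\tau^n(\mathbf h)$ has a subsequence and a bounded limit $\tau$ such that $E[\tau^ng]\to E[\tau g]$ for every integrable $g$.

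Adjoin to the state independent variables $U_m$, uniform on $(0,1)$ and independent of $\mathbf h$. Add $U_m/n$ to the cost of each non-idle option $m$. This leaves $x_m$ unchanged, lowers $s_m$ by $U_m/n$, and raises $C^0$ by at most one. It also makes (5) true. Appendices A1 and C1 therefore apply verbatim. They give levels $\boldsymbol\lambda^n$ with $(\boldsymbol\lambda^n)^T(\mathbf R^0-\bar{\mathbf R})\le C^0+1$, and greedy policies for the perturbed costs with rates $\bar{\mathbf R}$.

Average the time fractions of these policies over the $U_m$. In terms of the original scores, the resulting fractions $\tau_m^n(\mathbf h)$ satisfy

$$\sum_{m\in\mathcal O_k}E[\tau_m^nx_m(\boldsymbol\lambda^n)]=\bar R_k,\qquad\tau_m^n=0\ \text{ if }\ s_m(\boldsymbol\lambda^n)<s(\boldsymbol\lambda^n)-\tfrac1n.\tag{8}$$

Pass to a subsequence along which $\boldsymbol\lambda^n\to\boldsymbol\lambda^*$, and $\tau_m^n\to\tau_m^*$ in the above sense for every $m$. Taking indicators for $g$ shows that the $\tau_m^*$ are almost surely nonnegative and sum to one.

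Let $A_m$ be the event that $m$ is not a winner at $\boldsymbol\lambda^*$. On $A_m$, (8) gives $\tau_m^n=0$ for all large $n$. Hence $E[\tau_m^*\mathbf I_{A_m}]=0$, and the policy with fractions $\tau_m^*$ and rewards $x_m(\boldsymbol\lambda^*)$ is $\boldsymbol\lambda^*$-greedy.

Finally, $E|x_m(\boldsymbol\lambda^n)-x_m(\boldsymbol\lambda^*)|\to0$ by dominated convergence. The rate equations in (8) therefore pass to the limit, and this policy has rates $\bar{\mathbf R}$. □

### D. Proof of Theorem 3

We use the sandwich argument of [3] and [1], with Theorem 2 supplying the upper starting point.

By (4) and (7), $R_k$ is a continuous non-decreasing function of $\lambda_k$, strictly increasing wherever it is positive. It vanishes at $0$, and tends to infinity by monotone convergence. The update map $T$ of Algorithm 1 is thus well defined, and it preserves order by ii).

For $t\ge1$, Theorem 2 gives $\boldsymbol\beta$ with $\mathbf R(\boldsymbol\beta)=t\bar{\mathbf R}$. Since $t\bar R_k\le E[x_k(\boldsymbol\beta)]$, every $\beta_k$ tends to infinity with $t$. Choose $t$ so that $\boldsymbol\beta\ge\boldsymbol\lambda(0)$. Then $T(\mathbf 0)\ge\mathbf 0$ and $T(\boldsymbol\beta)\le\boldsymbol\beta$, so in

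$$T^l(\mathbf 0)\le\boldsymbol\lambda(l)\le T^l(\boldsymbol\beta)$$

the left side is non-decreasing and the right side is non-increasing. Both converge. By continuity, both limits solve $\mathbf R(\boldsymbol\lambda)=\bar{\mathbf R}$, so both equal $\boldsymbol\lambda^*$ by Corollary 2.

The rates converge by i). The same argument as in i) applies to the powers, since $(2^{x_k}-1)/h_k\le\lambda_k/(\mu_k\ln2)$. □
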